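\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\match}{match}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Bounded powers of edge ideals]{Bounded powers of edge ideals: a short proof of the regularity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)\subset K[x_1,\ldots,x_n]$ be the edge ideal of a graph $G$ and let $\cc\in\NN^n$. The products of $s$ edges whose exponent vectors do not exceed $\cc$ generate an ideal $(I(G)^s)_\cc$. Write $\delta$ for the last $s$ at which this ideal is nonzero. Hibi and Seyed Fakhari proved that $\reg((I(G)^s)_\cc)\leq\delta+s$ for $1\leq s\leq\delta$. We give a short, self-contained proof, based on one exchange lemma and the exact sequence of multiplication by a variable. Their theorem that $(I(G)^\delta)_\cc$ is polymatroidal is a special case of the same lemma.
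\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix a field $K$, the polynomial ring $S=K[x_1,\ldots,x_n]$ and a vector $\cc=(c_1,\ldots,c_n)$ of nonnegative integers. The divisors of $x_1^{c_1}\cdots x_n^{c_n}$ are the {\it $\cc$-bounded} monomials. Given a monomial ideal $I$, the $\cc$-bounded monomials of $I^s$ generate its {\it $s$th $\cc$-bounded power} $(I^s)_\cc$, and one puts $\delta_\cc(I)=\max\{s\geq0 : (I^s)_\cc\neq0\}$. We consider the case in which $I$ is the edge ideal $I(G)$ of a graph $G$. The choice $\cc=(1,\ldots,1)$ gives the squarefree powers $I(G)^{[s]}$, and then $\delta_\cc(I(G))$ equals the matching number $\match(G)$.

H\`a and Van Tuyl \cite{hv} proved that $\reg(I(G))\leq\match(G)+1$. Erey, Herzog, Hibi and Saeedi Madani \cite{ehhs} asked whether $\reg(I(G)^{[s]})\leq\match(G)+s$ for every $s\leq\match(G)$, and Seyed Fakhari \cite{s} showed that this is so. Hibi and Seyed Fakhari \cite[Theorem 5.6]{hs} extended his result to every $\cc$:
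\begin{equation}\label{bound}
\reg\big((I(G)^s)_\cc\big)\leq\delta_\cc(I(G))+s\qquad\text{for }1\leq s\leq\delta_\cc(I(G)).
\end{equation}
Their proof, modeled on \cite{s}, passes from one power to the next. It relies on Banerjee's ordering of the generators of $I(G)^s$ and on his description of colon ideals by even-connections \cite{b}. The colon ideals are polarized, the resulting graphs are treated by a second induction, and the bound of \cite{hv} supplies base cases. By a separate argument, they show in \cite[Theorem 4.3]{hs} that the last nonzero bounded power is polymatroidal, which generalizes a theorem of Edmonds and Fulkerson \cite{ef}.

The purpose of this note is to prove \eqref{bound} without any of these tools. In Section \ref{sec3}, we establish an exchange property between the generators of $J=(I(G)^s)_\cc$ and those of the last nonzero bounded power (Lemma \ref{exchange}). The polymatroidal theorem is a special case (Corollary \ref{poly}). In Section \ref{sec4}, we deduce \eqref{bound} as Theorem \ref{main}. The idea is to keep $G$, $\cc$ and $s$ fixed and to take colons of $J$ by one variable at a time. By the exchange property, the product of the variables used always divides a generator of the last nonzero power. Such a divisor lies in $J$ as soon as its degree reaches $\delta_\cc(I(G))+s$, and this limits the number of steps.

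The individual ingredients have precedents. Lemma \ref{exchange} is an inductive form of the classical alternating path argument; compare \cite{ef}, \cite{erf} and the proof of \cite[Theorem 4.3]{hs}. It is an instance of the exchange property of degree sequences known from the theory of jump systems \cite{bc,m}, although we prove it directly. Bounding regularity one variable at a time is a standard method (see, e.g., \cite{dhs,hw}). For squarefree powers of graphs with a perfect matching, the count in Lemma \ref{degree} appears in \cite[Lemma 8.1]{gs}. What appears to be new is Lemma \ref{step}, together with its use to prove \eqref{bound}.

\section{Preliminaries}\label{sec2}

We collect here the notation and the standard facts needed below.

Throughout, $G$ is a simple graph on the vertices $x_1,\ldots,x_n$. An edge is regarded as the product of its two endpoints, and $I=I(G)$ is the ideal generated by the edges. In a {\it product of edges}, repeated factors are allowed, and $1$ is the product of zero edges. We write $\Gc(L)$ for the set of minimal monomial generators of a monomial ideal $L$. Thus $\Gc((I^s)_\cc)$ consists of the $\cc$-bounded products of $s$ edges.

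The exponent of a variable $x$ in a monomial $u$ is $\deg_x(u)$, and the component of $\cc$ corresponding to $x$ is $c_x$. For monomials $u$ and $v$, put $u:v=u/\gcd(u,v)$. Then $x$ divides $u:v$ if and only if $\deg_x(u)>\deg_x(v)$, and $(u:v)/(v:u)$ is the fraction $u/v$ in lowest terms. The colon ideal $L:u$ is generated by the monomials $q:u$ with $q\in\Gc(L)$.

The {\it regularity} of a nonzero finitely generated graded $S$-module $M$ is
$$\reg(M)=\max\{j-i : \Tor_i^S(M,K)_j\neq0\}.$$
Let $L$ be a nonzero proper monomial ideal. Then $\reg(L)=\reg(S/L)+1$. If $L$ is generated by variables, the Koszul complex shows that $\reg(S/L)=0$. For a variable $x\notin L$, the long exact sequence of $\Tor$ associated with
$$0\longrightarrow \big(S/(L:x)\big)(-1)\stackrel{x}{\longrightarrow} S/L\longrightarrow S/(L+(x))\longrightarrow0$$
gives
\begin{equation}\label{ses}
\reg(S/L)\leq\max\big\{\reg\big(S/(L:x)\big)+1,\ \reg\big(S/(L+(x))\big)\big\}.
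\end{equation}

\section{Edge ideals and the exchange property}\label{sec3}

In this section, we compare a generator of the last nonzero bounded power with a generator of an arbitrary one.

\begin{Lemma}\label{exchange}
Let $\delta=\delta_\cc(I)$, and let $p$ and $q$ be $\cc$-bounded products of $\delta$ edges and of $s$ edges, respectively. For every variable $x$ dividing $q:p$, there is a variable $z$ dividing $p:q$ such that $px/z$ and $qz/x$ are $\cc$-bounded products of edges.
\end{Lemma}

\begin{proof}
If $x$ divides $q:p$ and $z$ divides $p:q$, then $px$ and $qz$ divide $\lcm(p,q)$, so they are $\cc$-bounded. Hence the boundedness in the conclusion is automatic. We prove the rest by induction on $s$, for all $\cc$ simultaneously. For $s=0$, no variable divides $q:p$ and there is nothing to prove.

Write $q=(xy)q'$, where $xy$ is an edge and $q'$ is a product of $s-1$ edges. The monomial $px$ is $\cc$-bounded, whereas $p\cdot xy$ is not, by the maximality of $\delta$. Therefore $\deg_y(p)=c_y\geq\deg_y(q)\geq1$. So we can write $p=(yx')p'$, where $yx'$ is an edge (possibly $x'=x$) and $p'$ is a product of $\delta-1$ edges. If $x'$ divides $p:q$, then $z=x'$ works, because $px/x'=(xy)p'$ and $qx'/x=(yx')q'$.

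Suppose that $x'$ does not divide $p:q$. Then the last fraction in
$$\frac{q'}{p'}=\frac{x'}{x}\cdot\frac{q}{p}=\frac{x'\cdot\big((q:p)/x\big)}{p:q}$$
is in lowest terms. Hence $x'$ divides $q':p'$, and $p':q'=p:q$. Let $\cc'\in\NN^n$ be $\cc$ minus the exponent vector of $xy$, so that a monomial $v$ is $\cc'$-bounded exactly when $(xy)v$ is $\cc$-bounded. In particular, $\delta_{\cc'}(I)\leq\delta-1$. Since $(xy)q'=q$ and $(xy)p'=px/x'$, both $q'$ and $p'$ are $\cc'$-bounded, and so $\delta_{\cc'}(I)=\delta-1$. The induction hypothesis, applied to $\cc',p',q',x'$, gives a variable $z$ dividing $p':q'=p:q$ for which $p'x'/z$ and $q'z/x'$ are products of edges. Then
$$px/z=(xy)(p'x'/z)\qquad\text{and}\qquad qz/x=(yx')(q'z/x')$$
are products of edges as well.
\end{proof}

A monomial ideal $L$ generated in one degree is {\it polymatroidal} if, whenever $p,q\in\Gc(L)$ and a variable $x$ divides $q:p$, some variable $z$ dividing $p:q$ satisfies $qz/x\in\Gc(L)$. Thus the case $s=\delta$ of Lemma \ref{exchange} recovers \cite[Theorem 4.3]{hs}.

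\begin{Corollary}\label{poly}
If $\delta=\delta_\cc(I(G))$, then $(I(G)^\delta)_\cc$ is polymatroidal.
\end{Corollary}

\section{Edge ideals and the regularity bound}\label{sec4}

In this section, we prove \eqref{bound}. We fix $\cc\in\NN^n$, put $\delta=\delta_\cc(I)$, choose $s$ with $1\leq s\leq\delta$, and set $J=(I^s)_\cc$.

\begin{Definition}
A monomial is {\it covered} if it divides some $\cc$-bounded product of $\delta$ edges.
\end{Definition}

We need two properties of covered monomials. The first explains where the number $\delta+s$ comes from.

\begin{Lemma}\label{degree}
If $u$ is covered and $u\notin J$, then $\deg(u)\leq\delta+s-1$.
\end{Lemma}

\begin{proof}
Let $u$ divide the $\cc$-bounded product of edges $e_1\cdots e_\delta$, and write $u=u_1\cdots u_\delta$ with $u_i$ dividing $e_i$. Since $u$ is $\cc$-bounded and $u\notin J$, the equality $u_i=e_i$ holds for at most $s-1$ indices. Every other $u_i$ has degree at most one.
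\end{proof}

The second property says that a covered monomial $u$ stays covered when it is multiplied by any variable occurring in the minimal generators of $J:u$.

\begin{Lemma}\label{step}
Let $u$ be covered, and let $x$ be a variable dividing some $w\in\Gc(J:u)$. Then $ux$ is covered.
\end{Lemma}

\begin{proof}
Choose $p\in\Gc((I^\delta)_\cc)$ divisible by $u$, and $q\in\Gc(J)$ with $w=q:u$. We may assume that $ux$ does not divide $p$. Then $\deg_x(p)=\deg_x(u)<\deg_x(q)$. By Lemma \ref{exchange}, there is a variable $z$ such that
$$\deg_z(p)>\deg_z(q),\qquad px/z\in\Gc((I^\delta)_\cc),\qquad qz/x\in\Gc(J).$$
If $\deg_z(u)>\deg_z(q)$, then $w/x=(qz/x):u$ belongs to $J:u$, contrary to the minimality of $w$. Hence $\deg_z(u)\leq\deg_z(q)<\deg_z(p)$. It follows that $u$ divides $p/z$, and so $ux$ divides $px/z$.
\end{proof}

The theorem of Hibi and Seyed Fakhari now follows from inequality \eqref{ses}.

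\begin{Theorem}\label{main}
Let $G$ be a graph, let $\cc\in\NN^n$ and let $1\leq s\leq\delta_\cc(I(G))$. Then
$$\reg\big((I(G)^s)_\cc\big)\leq\delta_\cc(I(G))+s.$$
\end{Theorem}

\begin{proof}
Consider the pairs $(u,P)$ in which $u\notin J$ is a covered monomial and $P$ is an ideal generated by a (possibly empty) set of variables. We claim that, for each such pair, the proper ideal $L=(J:u)+P$ satisfies
\begin{equation}\label{claim}
\reg(S/L)\leq\delta+s-1-\deg(u).
\end{equation}
The theorem is the case $u=1$, $P=0$.

Suppose that the claim is false. As $S$ is Noetherian, we can choose a pair violating \eqref{claim} whose ideal $L$ is maximal under inclusion among those of all violating pairs. The right-hand side of \eqref{claim} is nonnegative by Lemma \ref{degree}, so $L$ is not generated by variables. Take $w\in\Gc(L)$ of degree at least two, and a variable $x$ dividing $w$. Since $\Gc(L)\subseteq\Gc(J:u)\cup\Gc(P)$, we have $w\in\Gc(J:u)$. Hence $ux$ is covered, by Lemma \ref{step}.

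By the minimality of $w$, neither $w/x$ nor $x$ lies in $L$. In particular, $ux\notin J$ and $x\notin P$. Thus $(ux,P)$ and $(u,P+(x))$ are pairs of the kind considered, and their ideals are
$$(J:ux)+P=L:x\qquad\text{and}\qquad (J:u)+P+(x)=L+(x).$$
These contain $w/x$ and $x$, respectively, so both are strictly larger than $L$. By the choice of $L$, both pairs satisfy \eqref{claim}, that is,
\begin{align*}
\reg\big(S/(L:x)\big)&\leq\delta+s-2-\deg(u),\\
\reg\big(S/(L+(x))\big)&\leq\delta+s-1-\deg(u).
\end{align*}
By \eqref{ses}, the pair $(u,P)$ satisfies \eqref{claim} too, a contradiction.
\end{proof}

\begin{Remark}
Corollary \ref{poly} and Theorem \ref{main} hold, with the same proofs, for every ideal generated by monomials of degree two. Indeed, regard a generator $x^2$ as an edge. The absence of such edges was used only in Lemma \ref{exchange}, to see that $y$ divides $p$. If $y=x$ there, then $x^2$ divides $q$, so $c_x\geq2$. Since $px$ is $\cc$-bounded and $px^2$ is not, we get $\deg_x(p)=c_x-1\geq1$, and again $y$ divides $p$.
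\end{Remark}

\end{document}
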